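\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\Cset}{2^\omega}
\newcommand{\Pset}{\omega^\omega}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{{\restriction}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fmany}{\forall^\infty}
\newcommand{\emany}{\exists^\infty}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\grG}{\mathbb G}
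\newcommand{\bbb}{\mathfrak b}
\newcommand{\smz}{\ensuremath{\boldsymbol{\mathsf{Smz}}}}
\newcommand{\BC}{\ensuremath{\mathsf{BC}}}
\newcommand{\PH}{\ensuremath{\mathsf{PH}}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\non}{\mathsf{non}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\cov}{\mathsf{cov}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{The Borel Conjecture in definable forcing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Borel Conjecture says that all sets of strong measure zero, or
equivalently all meager-additive sets, are countable. It implies the inequality
$\cov\MM<\bbb$, and the converse is not provable in ZFC.

Assuming large cardinals, we prove that the converse holds in every model
obtained from a model of CH by a countable support iteration of definable
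proper forcings of length $\omega_2$. Thus such a model satisfies the Borel
Conjecture exactly when dominating reals keep being added and Cohen reals
eventually do not. In that case the conjecture survives the addition of any
number of random reals. We derive consequences for meager-additive,
null-additive and strongly meager sets.
\end{abstract}
\maketitle

\section{Introduction}

A metric space has \emph{strong measure zero} (\smz) if, given any positive
numbers $\varepsilon_n$, it can be covered by sets $U_n$ of diameters at most
$\varepsilon_n$. Borel~\cite{Bor} conjectured that no uncountable set of reals
has this property. We write \BC{} for this statement.

The conjecture also decides whether there are nontrivial
\emph{meager-additive} sets, i.e., sets $X$ such that $X+M$ is meager whenever
$M$ is. Zindulka~\cite{Zin} characterized these sets, in locally compact Polish
groups with an invariant metric, by a sharp form of Borel's covering property.
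Calder\'on~\cite{Cal} showed that an uncountable meager-additive set of reals
exists if and only if \BC{} fails.

So in which models does \BC{} hold? Two obstructions are classical. Sets of
size less than $\cov\MM$ are \smz, and Rothberger~\cite{Rot} constructed an
uncountable \smz{} set from $\bbb=\aleph_1$.

\begin{thmn}[see \cite{BJ}]
\BC{} implies $\cov\MM=\aleph_1<\bbb$.
\end{thmn}

In the other direction there is Laver's theorem.

\begin{thmn}[\cite{Lav}]
\BC{} holds after a countable support iteration of Laver forcing of length
$\omega_2$ over a model of CH.
\end{thmn}

The same is true of Mathias forcing~\cite{Bau}. Judah, Shelah and
Woodin~\cite{JSW} showed that random reals may be added to Laver's model
without destroying \BC. Goldstern, Kellner, Shelah and Wohofsky~\cite{GKSW}
combined \BC{} with its dual by means of a variant of Laver forcing. These proofs
analyze the particular forcing that adds the dominating real, and control the
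rest of the iteration by a preservation theorem, such as the one for the Laver
property. Whether a proper forcing with a dominating real and the Laver
property must destroy all old uncountable \smz{} sets is taken up in the recent
preprint \cite[Section 4]{New}.

We show that for definable forcings no analysis of the iterands is needed: the
two classical obstructions are the only ones. The notion of a \emph{definable
iteration} (Definition~\ref{def:iter}) is generous. It allows any projective
proper forcing, or any one defined in $L(\mathbb R)$, and it allows several
such forcings to alternate. Iterations of this kind produce the standard
models of the theory of cardinal invariants, many of which are optimal in the
sense of Zapletal~\cite{Zap1,Zap2}. As in that work, we assume large cardinals.
Let LC be the statement that there is a proper class of Woodin cardinals that
are limits of Woodin cardinals. Our main theorem is the following.

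\begin{thm}\label{thm1}
Assume LC and CH. Let $P_{\omega_2}$ be a definable countable support iteration
of proper forcings, with intermediate models $V_\alpha$. In the final model the
following are equivalent:
\begin{enum}
\item the Borel Conjecture,
\item $\cov\MM<\bbb$,
\item there is a dominating real over each $V_\alpha$, $\alpha<\omega_2$, and
there is no Cohen real over some $V_\alpha$, $\alpha<\omega_2$.
\end{enum}
\end{thm}

Thus \BC{} holds in every such model in which $\bbb=\aleph_2$ and the Laver
property holds, and also in every such model of $\non\NN<\bbb$. The
equivalence of (i) and (ii) is not a theorem of ZFC (Remark~\ref{rem:zfc}).

The idea is that a definable forcing cannot single out an uncountable set
of old reals. If it covers such a set, then it covers all the old points of an
old perfect set. We isolate this as the \emph{perfect hull principle} \PH{}
(Definition~\ref{def:ph}). Its simplest instance reads: for any
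$X,Y\subs\Cset$ of size $\aleph_1$ there are $\aleph_1$ many embeddings
$e:\Cset\to\Cset$ such that every Borel superset of $X$ contains one of the
sets $e[Y]$. Theorem~\ref{thm1} splits into two parts.

\begin{thm}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, \PH{} holds in the final model.
\end{thm}

\begin{thm}\label{thm3}
Assume \PH. Then \BC{} holds if and only if $\cov\MM=\aleph_1<\bbb$.
\end{thm}

The principle also extends the Judah--Shelah--Woodin theorem to all the models
of \BC{} given by Theorem~\ref{thm1}. Each of them therefore has an extension
with \BC{} and arbitrarily large continuum.

\begin{thm}\label{thm4}
Assume \PH{} and \BC. Then \BC{} holds after adding any number of random reals.
\end{thm}

In the models of Theorem~\ref{thm1} we further obtain:
\begin{itemize}
\item A nondiscrete locally compact Polish group with an invariant metric has
an uncountable meager-additive subset if and only if $\bbb\leq\cov\MM$
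(Theorem~\ref{groups}).
\item If $\bbb>\aleph_1$, then there is an uncountable null-additive set if and
only if $\add\NN>\aleph_1$ (Theorem~\ref{nulladd}).
\item If $\non\MM<\cov\MM$, then the dual Borel Conjecture holds
(Theorem~\ref{dual}).
\end{itemize}

\medskip

Section~\ref{sec:review} collects the known results that we use. In
Section~\ref{sec:forcing} we show that the forcing relation of a definable
iteration can be computed in the Chang model. Theorem~\ref{thm2} is proved in
Section~\ref{sec:hull}, Theorems~\ref{thm3} and~\ref{thm1} in
Section~\ref{sec:bc}, and Theorem~\ref{thm4} in Section~\ref{sec:random}.
The consequences are in Section~\ref{sec:conseq}, and we end with some
questions.

\medskip

We denote by $\MM$ and $\NN$ the meager and null ideals and by $\bbb$ the
bounding number. The quantifiers $\fmany$ and $\emany$ mean ``for almost all''
and ``for infinitely many'', and $\leq^*$ is eventual domination. Stronger
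forcing conditions are smaller. Borel sets and continuous maps are
reinterpreted in larger models through their codes.

\section{Small sets, iterations and the Chang model: review}\label{sec:review}

\subsection*{Small sets}
By a theorem of Carlson~\cite{Car}, \BC{} implies that every separable \smz{}
metric space is countable. It is equivalent to its version for $\Cset$, with
which we work. If $X\subs\Cset$ is \smz{} and $d\in\Pset$, then there are
strings $s_n\in2^{d(n)}$ such that
\begin{equation}\label{eq:smz}
  \forall x\in X\ \emany n\quad x\rest d(n)=s_n.
\end{equation}
To see this, split $\omega$ into infinitely many infinite sets and cover $X$
along each of them.

A \emph{slalom of width} $w$ is a sequence of sets $T_n\subs\omega$ with
$\abs{T_n}\leq w(n)$. We use Bartoszy\'nski's characterizations, see
\cite[Sections 2.3 and 2.4]{BJ}.

\begin{lem}\label{slalom}
Fix $w\in\Pset$ with positive values.
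\begin{enum}
\item $\cov\MM>\aleph_1$ if and only if for every $F\subs\Pset$ of size
$\aleph_1$ there is a slalom of width $w$ such that
$\forall f\in F\ \emany n\ f(n)\in T_n$.
\item If $w(n)\to\infty$, then $\add\NN>\aleph_1$ if and only if the same holds
with $\fmany$ in place of $\emany$.
\end{enum}
\end{lem}

The usual form of (i) has $w=1$. The general case reduces to it: take disjoint
sets $J_n$ of size $w(n)$, capture the functions $n\mapsto f\rest J_n$, and
follow the $i$-th member of $T_n$ at the $i$-th point of $J_n$.

We code $f\in\Pset$ by the sequence
$y_f=0^{f(0)}\,1\,0^{f(1)}\,1\dots\in\Cset$. Let $k_f(n)$ be the length of its
initial segment that ends with the $(n+1)$-st digit $1$. For a finite or
infinite binary sequence $t$, let $\val_n(t)$ be the length of the block of
zeros just before its $(n+1)$-st digit $1$, or $0$ if there is no such digit.
Then
\begin{equation}\label{eq:val}
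  t\supseteq y_f\rest k_f(n)\quad\Longrightarrow\quad\val_n(t)=f(n).
\end{equation}

\subsection*{Proper iterations}
Let $\seq{P_\xi,\dot Q_\xi:\xi<\delta}$ be a countable support iteration of
proper forcings. We write $G_\xi$ and $G(\xi)$ for the generic filters on
$P_\xi$ and $Q_\xi$. Below, $N$ is always a countable elementary submodel of a
large $H(\theta)$ containing the iteration. The following is Shelah's iteration
lemma, see \cite[Section 2]{Abr}.

\begin{lem}\label{proper}
Let $\eta<\zeta\leq\delta$ be in $N$ and let $q\in P_\eta$ be $N$-generic.
Suppose that $q$ forces $\dot p\in P_\zeta\cap N$ and
$\dot p\rest\eta\in G_\eta$. Then there is an $N$-generic $q'\in P_\zeta$ such
that $q'\rest\eta=q$ and $q'\Vdash\dot p\in G_\zeta$.
\end{lem}

We also need the following standard facts \cite{Abr,Bau}. In
$V_\alpha=V[G_\alpha]$ the quotient $P_\delta/G_\alpha$ is equivalent to the
countable support iteration of the remaining iterands. If CH holds,
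$\delta=\omega_2$ and the iterands are sets of reals, then $\aleph_1$ and
$\aleph_2$ are preserved and each $V_\alpha$, $\alpha<\omega_2$, satisfies CH.
Moreover, every set of at most $\aleph_1$ reals in the final model belongs to
one of these $V_\alpha$, and so the continuum is at most $\aleph_2$.

\subsection*{The Chang model}
This is the model $\CC=L(\Ord^\omega)$ of ZF. It contains all reals and all
countable sequences of ordinals, and each of its elements is definable from
such a sequence. Large cardinals enter our proof only through the next theorem.

\begin{thm}[{Woodin, see \cite[Chapter 3]{Lar}}]\label{woodin}
Assume LC. Then the theory of the Chang model is the same in all set-generic
extensions.
\end{thm}

\section{The forcing relation in the Chang model}\label{sec:forcing}

\begin{defn}\label{def:iter}
An iteration $\seq{P_\xi,\dot Q_\xi:\xi<\delta}$ is \emph{definable} if there
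are a formula $\varphi$ and a parameter $s\in\Ord^\omega$ such that each $P_\xi$
forces that $\dot Q_\xi$ is a preorder on a set of reals and
$$
  r\leq_{\dot Q_\xi}r'\iff\CC\models\varphi(r,r',\xi,s).
$$
Here $\CC$ is the Chang model of the extension by $P_\xi$.
\end{defn}

A tail of a definable iteration is a definable iteration in the corresponding
intermediate model. Throughout this section we fix a definable countable
support iteration of proper forcings. Neither CH nor LC is assumed.

The iteration itself need not belong to $\CC$, and our goal is to find an
equivalent forcing that does. The use of hereditarily countable conditions is
due to Shelah~\cite{She}. Related absoluteness results are known for Suslin
proper forcings~\cite{JS} and for iterations of idealized forcings~\cite{Zap2}.
We give a full proof of the version we need.

\subsection*{Sentences}
Define by recursion sets $\LL_\xi$ of infinitary propositional sentences.
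The \emph{atoms} of $\LL_\xi$ are the pairs $[\eta,\seq{\sigma_n:n\in\omega}]$,
where $\eta<\xi$ and all $\sigma_n$ belong to $\LL_\eta$. The set $\LL_\xi$ is
the closure of the atoms and the constant $\top$ under negation and countable
conjunction. A sentence is a countable well-founded tree labelled by ordinals.
Hence every countable sequence of sentences is in $\CC$, and so is
$\seq{\LL_\xi:\xi\leq\delta}$.

In a generic extension, the atom $[\eta,\seq{\sigma_n}]$ is \emph{true} if the
characteristic function of $\{n:\sigma_n\text{ is true}\}$ belongs to
$G(\eta)$. The truth value of $\sigma\in\LL_\eta$ depends only on $G_\eta$, so
$p\Vdash\sigma$ if and only if $p\rest\eta\Vdash\sigma$.

Let $S_\xi$ be the set of those $\sigma\in\LL_\xi$ that are forced by some
condition. We say that $\sigma$ \emph{implies} a statement if the statement
holds in every generic extension in which $\sigma$ is true. Put $\sigma\leq\tau$
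if $\sigma$ implies $\tau$, that is, if $\sigma\wedge\neg\tau\notin S_\xi$.

\begin{lem}\label{dense}
For every $p\in P_\xi$ there is $\sigma\in S_\xi$ that implies $p\in G_\xi$.
\end{lem}
\begin{proof}
We use induction on $\xi$. Take $N$ containing $p$ and $\xi$. For
$\eta\in\supp p$, $n\in\omega$ and $i\in2$, let $\sigma^i_{\eta,n}$ be the
disjunction of all $\tau\in S_\eta\cap N$ implying that the $n$-th digit of the
real $p(\eta)$ is $i$. Put
$$
  \sigma=\bigwedge_{\eta\in\supp p}\Bigl(
  [\eta,\seq{\sigma^1_{\eta,n}:n\in\omega}]\wedge
  \bigwedge_n(\sigma^0_{\eta,n}\vee\sigma^1_{\eta,n})\Bigr).
$$
If $\sigma$ is true, then $p(\eta)\in G(\eta)$ for all $\eta$, and so
$p\in G_\xi$. By the induction hypothesis, the sentences in $S_\eta$ that decide
a given digit of $p(\eta)$ have predense Boolean values. Therefore every
$N$-generic $q\leq p$ forces $\sigma$. Hence $\sigma\in S_\xi$.
\end{proof}

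So $(S_\xi,\leq)$ is forcing equivalent to $P_\xi$, and its generic filter
$g_\xi$ consists of the true sentences. Properness gives two more facts.

First, a condition in $P_\xi$ is $N$-generic if and only if it forces the
sentence
$$
  \gamma_\xi^N=\bigwedge\Bigl\{\bigvee(D\cap N):D\in N\text{ is dense in }S_\xi\Bigr\}.
$$

Second, let $\dot f\in N$ be a name for an $\omega$-sequence of ordinals. When
$\gamma^N_\xi$ is true, $f$ can be read off from $g_\xi$ and the countable set
\begin{equation}\label{eq:name}
  \{(\tau,n,\beta)\in N:\tau\in S_\xi\text{ implies }\dot f(n)=\beta\},
\end{equation}
which belongs to $\CC$. Consequently, \emph{if $S_\xi\in\CC$, then $\CC[g_\xi]$
and $V[G_\xi]$ have the same $\omega$-sequences of ordinals, and hence the same
Chang model.}

\subsection*{Key lemma}
Call a sentence a \emph{tautology} if it holds under every assignment of truth
values to its atoms, regarded as independent propositional variables. This is a
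$\Pi^1_1$ property of a countable object. It is therefore absolute between
$\CC$, $V$ and generic extensions of $V$.

\begin{lem}\label{limit}
Let $\xi\leq\delta$ be the limit of a sequence $0=\eta_0<\eta_1<\dots$ and let
$\sigma\in\LL_\xi$. Then $\sigma\in S_\xi$ if and only if there are sentences
$\tau_n\in\LL_{\eta_n}$ such that
\begin{enumerate}[\rm(a)]
\item $\tau_0\in S_0$,
\item if $\rho\in S_{\eta_n}$ and $\rho\leq\tau_n$, then
$\rho\wedge\tau_{n+1}\in S_{\eta_{n+1}}$,
\item $\bigwedge_n\tau_n\to\sigma$ is a tautology.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that the $\tau_n$ are given, and take $N$ containing $\seq{\tau_n}$ and
$\seq{\eta_n}$. We construct $N$-generic conditions $q_n\in P_{\eta_n}$ with
$q_n\Vdash\tau_n$ and $q_{n+1}\rest\eta_n=q_n$. By (a) we can start with the
empty condition. By (b) and Lemma~\ref{dense}, the set
$$
  \{p\rest\eta_n:p\in P_{\eta_{n+1}},\ p\Vdash\tau_{n+1}\}
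$$
is predense below the Boolean value of $\tau_n$. It belongs to $N$. Hence $q_n$
forces that some $p\in P_{\eta_{n+1}}\cap N$ with $p\Vdash\tau_{n+1}$ has its
restriction in $G_{\eta_n}$. Lemma~\ref{proper} now gives $q_{n+1}$. The
condition $\bigcup_nq_n\in P_\xi$ forces every $\tau_n$, so by (c) it forces
$\sigma$.

Conversely, suppose that $p_0\Vdash\sigma$. Take $N$ containing $p_0$, $\sigma$
and $\seq{\eta_n}$, and list the dense open subsets of $P_\xi$ that lie in $N$ as
$\seq{D_n}$. We build a countable tree. Its nodes on level $n$ are pairs
$(\rho,p)\in N$ such that $\rho\in S_{\eta_n}$, $p\in P_\xi$ and $\rho$ implies
$p\rest\eta_n\in G_{\eta_n}$. The root is $(\top,p_0)$.

Given a node $(\rho,p)$ on level $n$, consider the Boolean value of
\begin{equation}\label{eq:node}
  \rho\ \text{ and }\ p\rest\eta_{n+1}\in G_{\eta_{n+1}}.
\end{equation}
By Lemma~\ref{dense}, for densely many $\rho'\in S_{\eta_{n+1}}$ below this
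value there is $p'\leq p$ in $D_n$ such that $\rho'$ implies
$p'\rest\eta_{n+1}\in G_{\eta_{n+1}}$. Choose in $N$ a maximal antichain $A$ of
such sentences, together with an assignment $\rho'\mapsto p'$. The successors of
$(\rho,p)$ are the pairs $(\rho',p')$ with $\rho'\in A\cap N$. Note that the
sentences on each level are pairwise incompatible.

Let $\tau_n$ be the conjunction of
\begin{itemize}
\item the sentence $\gamma^N_{\eta_n}$,
\item the disjunction of the sentences $\rho$ on level $n$,
\item all sentences in $\LL_{\eta_n}\cap N$ that are forced by every condition.
\end{itemize}
Condition (a) is clear.

To prove (b), let $\rho^*\in S_{\eta_n}$ with $\rho^*\leq\tau_n$. There are a
node $(\rho,p)$ on level $n$ and a condition $q\in P_{\eta_n}$ forcing
$\rho^*\wedge\rho$. This $q$ is $N$-generic and forces
$p\rest\eta_n\in G_{\eta_n}$. By Lemma~\ref{proper} it extends to an $N$-generic
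$q'\in P_{\eta_{n+1}}$ that forces \eqref{eq:node}. By genericity, $q'$ forces
that a member of $A\cap N$ is true. Hence $q'\Vdash\rho^*\wedge\tau_{n+1}$.

To prove (c), let $v$ be a truth assignment satisfying all $\tau_n$. Because of
the second and third parts of $\tau_n$, it satisfies exactly one sentence
$\rho_n$ on each level, and the corresponding nodes $(\rho_n,p_n)$ form a
branch. The sequence $\seq{p_n}$ is decreasing and meets every $D_n$. We claim
that for all $\psi\in\LL_\xi\cap N$,
\begin{equation}\label{eq:truth}
  v\text{ satisfies }\psi\iff\exists n\ \ p_n\Vdash\psi.
\end{equation}
Let $\psi$ be an atom. For large $n$ we have $\psi\in\LL_{\eta_n}$ and $p_n$
decides $\psi$. Then $p_n\rest\eta_n$ decides it in the same way. So the
corresponding one of $\rho_n\to\psi$ and $\rho_n\to\neg\psi$ is a conjunct of
$\tau_n$, and \eqref{eq:truth} follows. Negations and countable conjunctions are
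handled by induction, using the genericity of $\seq{p_n}$ over $N$ and the fact
that all conjuncts of a conjunction in $N$ are in $N$. Since $p_0\Vdash\sigma$,
we conclude that $v$ satisfies $\sigma$.
\end{proof}

\begin{thm}\label{inchang}
The sequence $\seq{S_\xi:\xi\leq\delta}$ belongs to $\CC$.
\end{thm}
\begin{proof}
It is enough to define $S_\xi$ in $\CC$ from $\seq{S_\eta:\eta<\xi}$ by a formula
that does not depend on $\xi$. The set $S_0$ consists of the true sentences
without atoms. If $\xi$ has uncountable cofinality, then
$S_\xi=\bigcup_{\eta<\xi}S_\eta$. If $\xi$ is a limit of countable cofinality, use
Lemma~\ref{limit}.

Let $\xi=\eta+1$ and $\sigma\in\LL_\xi$. Once $g_\eta$ is known, $\sigma$ reduces
to a countable propositional combination $\sigma/g_\eta$ of statements
``$r\in G(\eta)$'' with $r$ a real. The models $\CC[g_\eta]$ and $V[G_\eta]$ have
the same Chang model, so $\varphi$ defines the same forcing $Q_\eta$ in both.
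Whether a condition of $Q_\eta$ forces $\sigma/g_\eta$ is determined by recursion
on the sentence from $Q_\eta$ alone, so this too is absolute. By the forcing
theorem in $\CC$, we have $\sigma\in S_\xi$ if and only if $\CC$ satisfies that
some $\tau\in S_\eta$ forces ``some condition of the forcing defined by
$\varphi(\cdot,\cdot,\eta,s)$ forces $\sigma/g_\eta$''.
\end{proof}

\begin{coro}\label{forced}
Let $Z$ be a Polish space, $\dot B$ a $P_\delta$-name for a Borel subset of $Z$,
and $p\in P_\delta$. There is $\sigma\in S_\delta$ implying $p\in G_\delta$ such
that the set
$$
  \{x\in Z\cap V:\sigma\text{ implies }x\in\dot B\}
$$
belongs to $\CC$.
\end{coro}
\begin{proof}
Take $N$ containing $p$ and a name for a Borel code of $\dot B$. By properness
and Lemma~\ref{dense} there is $\sigma\in S_\delta$ implying $\gamma^N_\delta$ and
$p\in G_\delta$. Below $\sigma$, the code is given by a name of the form
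\eqref{eq:name}, which is in $\CC$. Membership in a Borel set is absolute between
$\CC[g_\delta]$ and $V[G_\delta]$. So the displayed set is defined by the forcing
relation of $S_\delta$ in $\CC$.
\end{proof}

\section{Perfect hulls}\label{sec:hull}

Let $Z$ be a Polish space and $R=\seq{R_n}$ a decreasing sequence of symmetric
open subsets of $Z^2$ disjoint from the diagonal.
\begin{itemize}
\item A set $X\subs Z$ is \emph{$R$-separated} if $(x,x')\in\bigcap_nR_n$ for all
distinct $x,x'\in X$.
\item A set $K\subs Z$ is \emph{$R$-thin} if $K^2\cap R_n=\emptyset$ for some $n$.
\item An \emph{$R$-embedding} is a continuous map $e:\Cset\to Z$ such that
$(e(y),e(y'))\in R_n$ whenever $y\neq y'$ and $y\rest n=y'\rest n$.
\end{itemize}
Except in Section~\ref{sec:random}, we need only the case in which $Z=\Cset$ and
each $R_n$ is the complement of the diagonal. Then every set is separated,
thin sets have at most one point, and $R$-embeddings are just continuous
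injections.

\begin{defn}\label{def:ph}
The \emph{perfect hull principle} \PH{} is the following statement. For all $Z$
and $R$ as above, every uncountable $R$-separated $X\subs Z$ and every
$Y\subs\Cset$ of size at most $\aleph_1$, there is a family $\EE$ of at most
$\aleph_1$ many $R$-embeddings such that every Borel set $B\supseteq X$ contains
$e[Y]$ for some $e\in\EE$.
\end{defn}

The next lemma is a form of the perfect set property. Its proof is Solovay's
argument~\cite{Sol}, as adapted to open graphs by Feng~\cite{Fen}; compare
also~\cite{Kub}.

\begin{lem}\label{dich}
Assume LC. In every set-generic extension, each set $A\subs Z$ in the Chang model
either is covered by countably many closed $R$-thin sets or contains the range of
an $R$-embedding.
\end{lem}
\begin{proof}
The assertion is a sentence about the Chang model. By Theorem~\ref{woodin} it
suffices to prove it in $V[H]$, where $H$ is generic for the L\'evy collapse of an
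inaccessible cardinal to $\omega_1$. Let $M$ be the extension of $V$ generated by
codes of $Z$ and $R$ and a countable sequence of ordinals from which $A$ is
definable. Only countably many closed $R$-thin sets are coded in $M$. Suppose
that they do not cover $A$.

By Solovay's analysis there are a forcing $Q\in M$ and a $Q$-name $\dot x\in M$
with the following properties. The dense subsets of $Q$ in $M$ can be listed in
$V[H]$ as $\seq{D_n}$. For every $M$-generic $g\subs Q$ in $V[H]$, the point
$\dot x^g$ belongs to $A$ and avoids all closed $R$-thin sets coded in $M$.

For $q\in Q$ let $K_q$ be the set of those $z\in Z$ such that for every basic open
$U\ni z$ some extension of $q$ forces $\dot x\in U$. The set $K_q$ is closed and
coded in $M$, and $q\Vdash\dot x\in K_q$. So $K_q$ is not $R$-thin. Hence for
every $n$ there are $q_0,q_1\leq q$ and basic open sets $U_0,U_1$ of diameter less
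than $2^{-n}$ such that $U_0\times U_1\subs R_n$ and $q_i\Vdash\dot x\in U_i$. We
may extend $q_0$ and $q_1$ into $D_n$.

Repeating this on level $n$ of the binary tree, we get conditions $q_t$,
$t\in2^{<\omega}$. Each $y\in\Cset$ determines an $M$-generic filter $g_y$, and
$y\mapsto\dot x^{g_y}$ is an $R$-embedding with range in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $Z$, $R$, $X$ and $Y$ be given in the final model. We may suppose that
$\abs X=\aleph_1$. Choose $\alpha<\omega_2$ such that $V_\alpha$ contains $X$, $Y$
and codes of $Z$ and $R$. Let $\EE$ be the family of all $R$-embeddings coded in
$V_\alpha$. They remain $R$-embeddings by absoluteness, and
$\abs\EE\leq\aleph_1$ because $V_\alpha$ satisfies CH.

Work in $V_\alpha$ with the tail of the iteration, which is definable. Suppose
that a condition $p$ forces that $\dot B$ is a Borel superset of $X$.
Corollary~\ref{forced} gives $\sigma$ below $p$ such that
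$$
  A=\{x\in Z\cap V_\alpha:\sigma\text{ implies }x\in\dot B\}
$$
is in the Chang model of $V_\alpha$. Clearly $X\subs A$. An $R$-thin set contains
at most one point of $X$, so countably many of them cannot cover $A$. By
Lemma~\ref{dich} there is $e\in\EE$ with $e[\Cset\cap V_\alpha]\subs A$. In
particular $\sigma$ implies $e[Y]\subs\dot B$. The same argument works below every
extension of $p$, so $p$ forces that $\dot B$ contains $e[Y]$ for some $e\in\EE$.
\end{proof}

\section{The Borel Conjecture}\label{sec:bc}

Under \PH, a sufficiently fine cover of a single uncountable set carries
information about any prescribed $\aleph_1$ functions.

\begin{lem}\label{decode}
Assume \PH{} and $\bbb>\aleph_1$. Let $X\subs\Cset$ be uncountable and let
$F\subs\Pset$ have size $\aleph_1$. There is an increasing $d\in\Pset$ with
$d(0)=0$ and the following property. If $W_n\subs2^{d(n)}$ and
$$
  \forall x\in X\ \emany n\quad x\rest d(n)\in W_n,
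$$
then there are sets $T_n\subs\omega$ with $\abs{T_n}\leq\abs{W_n}$ such that
$\forall f\in F\ \emany n\ f(n)\in T_n$. The same holds with $\fmany$ in place of
$\emany$ in both the hypothesis and the conclusion.
\end{lem}
\begin{proof}
Apply \PH{} to $X$ and $Y=\{y_f:f\in F\}$ to get a family $\EE$ of continuous
injections. The inverse of each $e\in\EE$ is uniformly continuous. So for
$e\in\EE$ and $f\in F$ there is $m_{e,f}\in\Pset$ such that for all $n$ and $y$,
\begin{equation}\label{eq:mod}
  e(y)\rest m_{e,f}(n)=e(y_f)\rest m_{e,f}(n)\quad\Longrightarrow\quad
  y\rest k_f(n)=y_f\rest k_f(n).
\end{equation}
Since $\bbb>\aleph_1$, there is an increasing $d$ with $d(0)=0$ and
$m_{e,f}\leq^*d$ for all $e$ and $f$.

Let the sets $W_n$ be given. The set $B=\{x:\emany n\ x\rest d(n)\in W_n\}$ is a
Borel superset of $X$, so $e[Y]\subs B$ for some $e\in\EE$. For each $t\in W_n$
that has an extension in the range of $e$, choose $y$ with $e(y)\supseteq t$ and
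put $\val_n(y)$ into $T_n$. By \eqref{eq:mod} and \eqref{eq:val}, if
$d(n)\geq m_{e,f}(n)$ and $e(y_f)\rest d(n)\in W_n$, then $f(n)\in T_n$. For each
$f\in F$ this happens for infinitely many $n$. The proof for $\fmany$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The forward implication is the classical one quoted in the introduction. For the
converse, suppose that $\bbb>\aleph_1$ and that $X\subs\Cset$ is an uncountable
\smz{} set. Let $F\subs\Pset$ have size $\aleph_1$ and take $d$ from
Lemma~\ref{decode}. Choose strings $s_n$ as in \eqref{eq:smz} and put
$W_n=\{s_n\}$. We get a slalom of width $1$ that meets every $f\in F$ infinitely
often. As $F$ was arbitrary, Lemma~\ref{slalom}(i) gives $\cov\MM>\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The continuum is at most $\aleph_2$, so (ii) says that $\cov\MM=\aleph_1<\bbb$.
Hence (i) and (ii) are equivalent by Theorems~\ref{thm2} and~\ref{thm3}. Each
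$V_\alpha$ has $\aleph_1$ reals, and every set of $\aleph_1$ reals lies in some
$V_\alpha$. Therefore the two halves of (iii) express $\bbb>\aleph_1$ and
$\cov\MM=\aleph_1$, respectively.
\end{proof}

\begin{rem}\label{rem:zfc}
Some hypothesis is needed in Theorem~\ref{thm3}. Add $\aleph_1$ random reals to a
model of Martin's Axiom with $2^{\aleph_0}=\aleph_2$. Then
$\cov\MM\leq\non\NN=\aleph_1$. Every new function in $\Pset$ is dominated by an
old one. So $\bbb$ remains $\aleph_2$, and the old sets of size $\aleph_1$ remain
\smz.
\end{rem}

\section{Random reals}\label{sec:random}

This section is devoted to the proof of Theorem~\ref{thm4}. Assume \PH{} and \BC,
so that $\cov\MM=\aleph_1<\bbb$. By Lemma~\ref{slalom}(i), fix $F\subs\Pset$ of
size $\aleph_1$ such that no slalom of width $2^{3n+1}$ meets every member of $F$
infinitely often. Put $Y=\{y_f:f\in F\}$.

Consider the measure algebra of $2^\kappa$, and suppose that it does not force
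\BC. By homogeneity it forces the failure of \BC. So there are measurable maps
$x_\xi:2^\kappa\to\Cset$, $\xi<\omega_1$, any two of which differ almost
everywhere, such that the set named by $\{x_\xi:\xi<\omega_1\}$ is forced to be
\smz. We may suppose that all of them depend only on coordinates in a set
$I\subs\kappa$ of size at most $\aleph_1$.

\subsection*{Conditional distributions}
Fix a countable $J\subs I$. Let $H_l=L^2(2^J\times2^l)$, with the product measure
on $2^J$ and the counting measure on $2^l$. Let $Z$ be the set of all
$u\in\prod_lH_l$ such that $u_l\geq0$, $u_0=1$ and
$$
  u_l(r,t)=u_{l+1}(r,t0)+u_{l+1}(r,t1).
$$
This is a Polish space. For $u,u'\in Z$ we have $\norm{u_l}\leq1$, and the inner
product $\seq{u_l,u'_l}$ is nonincreasing in $l$.

Let $\mu^\xi_r$ be the conditional distribution of $x_\xi$ given the coordinates
$r\in2^J$. Define $u^\xi\in Z$ by letting $u^\xi_l(r,t)$ be the
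$\mu^\xi_r$-measure of the set of extensions of $t$.

\begin{lem}\label{hilbert}
There is $d_J\in\Pset$ such that, whenever $d_J\leq^*d$ and $v_n\in H_{d(n)}$ are
vectors of norm at most $1$, there is $\xi<\omega_1$ with
$\seq{u^\xi_{d(n)},v_n}<2^{-n}$ for almost all $n$.
\end{lem}
\begin{proof}
If $\lim_l\norm{u^\xi_l}=0$ for some $\xi$, choose $d_J(n)$ so that
$\norm{u^\xi_{d_J(n)}}<2^{-n}$, and we are done. So suppose that all these limits
are positive.

We have
$$
  \lim_l\seq{u^\xi_l,u^\eta_l}=\int\sum_{z\in\Cset}\mu^\xi_r\{z\}\,\mu^\eta_r\{z\}\,dr.
$$
For fixed $\xi$, there are countably many measurable maps $h_i:2^J\to\Cset$ whose
values at $r$ include all atoms of $\mu^\xi_r$, for almost every $r$. If the above
limit is positive, then for some $i$ the event $x_\eta=h_i(r)$ has positive
probability. For fixed $i$ these events are almost disjoint as $\eta$ varies. So
for each $\xi$ the limit is positive for only countably many $\eta$. Hence there is
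an uncountable set of indices such that the limit is zero for any two distinct
ones. The corresponding points $u^\xi$ are distinct, because
$\lim_l\norm{u^\xi_l}>0$. They form an uncountable $R$-separated set $X\subs Z$,
where
$$
  R_n=\{(u,u'):u\neq u'\text{ and }\exists l\ \seq{u_l,u'_l}<2^{-2n-1}\}.
$$

Let $\EE$ be given by \PH{} for $X$ and $Y$. For $e\in\EE$, say that a triple
$(n,k,l)$ is \emph{$e$-good} if
$$
  y\rest n=y'\rest n\text{ and }y\rest k\neq y'\rest k\quad\Longrightarrow\quad
  \seq{e(y)_l,e(y')_l}<2^{-2n-1}.
$$
The pairs $(y,y')$ on the left form a compact set, which $e\times e$ maps into
$R_n$. So, given $n$ and $k$, the triple is $e$-good for all large $l$. Since
$\bbb>\aleph_1$, there is $d_J$ such that for all $e\in\EE$ and $f\in F$, and for
almost all $n$, we have $k_f(n)\leq d_J(n)$ and the triple $(n,k_f(n),d_J(n))$ is
$e$-good.

Suppose that $d$ and $\seq{v_n}$ contradict the lemma. Then the Borel set
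$$
  B=\{u\in Z:\emany n\ \seq{u_{d(n)},v_n}\geq2^{-n}\}
$$
contains $X$, and hence contains $e[Y]$ for some $e\in\EE$. Let $k(n)$ be the
largest $k\leq d(n)$ such that $(n,k,d(n))$ is $e$-good; note that $k=0$ always
qualifies. Then $k_f\leq^*k$ for all $f\in F$. Put
$$
  W_n=\{y\rest k(n):y\in\Cset,\ \seq{e(y)_{d(n)},v_n}\geq2^{-n}\}.
$$

We estimate $\abs{W_n}$. Choose one witness $y$ for each string in $W_n$, and
divide the witnesses into at most $2^n$ classes according to $y\rest n$. Suppose a
class has $m$ members, and let $a$ be the sum of their vectors $e(y)_{d(n)}$. Then
$$
  m^22^{-2n}\leq\seq{a,v_n}^2\leq\norm a^2\leq m+m^22^{-2n-1},
$$
so $m\leq2^{2n+1}$. Thus $\abs{W_n}\leq2^{3n+1}$.

For each $f\in F$ we have $y_f\rest k(n)\in W_n$ for infinitely many $n$. By
\eqref{eq:val}, the slalom $T_n=\{\val_n(t):t\in W_n\}$ meets every member of $F$
infinitely often. This contradicts the choice of $F$.
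\end{proof}

\subsection*{Proof of Theorem~\ref{thm4}}
Fix at most $\aleph_1$ countable sets $J\subs I$ such that every countable subset of
$I$ is contained in one of them. Since $\bbb>\aleph_1$, a single $d$ dominates all
the corresponding functions $d_J$.

By \eqref{eq:smz} applied in the extension, there are measurable maps
$s_n:2^\kappa\to2^{d(n)}$ such that, for each $\xi$, almost surely
$x_\xi\rest d(n)=s_n$ for infinitely many $n$. These maps depend on a countable set
$J'$ of coordinates. Choose one of our sets $J$ with $J'\cap I\subs J$. Given the
coordinates $r\in2^J$, the maps $x_\xi$ and $s_n$ are conditionally independent.

Let $v_n(r,t)$ be the conditional probability that $s_n=t$. Then
$\norm{v_n}\leq1$, and the event $x_\xi\rest d(n)=s_n$ has probability
$\seq{u^\xi_{d(n)},v_n}$. By the Borel--Cantelli lemma, for every $\xi$ this is at
least $2^{-n}$ for infinitely many $n$. This contradicts Lemma~\ref{hilbert}.
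\qed

\section{Some consequences}\label{sec:conseq}

By Theorem~\ref{thm2}, everything in this section applies to all the models of
Theorem~\ref{thm1}.

\subsection*{Meager-additive sets}

\begin{thm}\label{groups}
Assume \PH. Let $\grG$ be a nondiscrete locally compact Polish group admitting an
invariant metric. Then all meager-additive subsets of $\grG$ are countable if and
only if $\cov\MM=\aleph_1<\bbb$.
\end{thm}
\begin{proof}
If $\cov\MM=\aleph_1<\bbb$, then \BC{} holds by Theorem~\ref{thm3}. Meager-additive
subsets of $\grG$ are \smz{} by \cite[Theorem 1.3]{Zin}, so they are countable by
Carlson's theorem.

If both $\cov\MM$ and $\bbb$ exceed $\aleph_1$, then so does
$\add\MM=\min(\bbb,\cov\MM)$, and every set of size $\aleph_1$ is meager-additive.

If $\bbb=\aleph_1$, then $\Cset$ has an uncountable meager-additive
subset~\cite{Bar}. Its image under a topological embedding of $\Cset$ into $\grG$
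is meager-additive by \cite[Theorem 6.1]{Zin}.
\end{proof}

Bartoszy\'nski and Judah asked whether \BC{} follows if every \smz{} set is
meager-additive. Calder\'on~\cite{Cal} gave a counterexample in a model without
unbounded reals. When $\bbb>\aleph_1$, there is none among our models.

\begin{coro}
In a model as in Theorem~\ref{thm1} with $\bbb>\aleph_1$, every \smz{} set of reals
is meager-additive if and only if \BC{} holds.
\end{coro}
\begin{proof}
One direction is trivial. If \BC{} fails, then $\cov\MM=\aleph_2=2^{\aleph_0}$. So
there is a set of size $\aleph_2$ that meets each meager set in at most $\aleph_1$
points. All but $\aleph_1$ of its points lie in any given open neighborhood of the
rationals, and sets of size $\aleph_1$ are \smz. So the set is \smz, and it is not
meager.
\end{proof}

\subsection*{Null-additive sets}
A set $X\subs\Cset$ is \emph{null-additive} if $X+A$ is null for every null set
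$A$.

\begin{thm}\label{nulladd}
Assume \PH{} and $\bbb>\aleph_1$. There is an uncountable null-additive subset of
$\Cset$ if and only if $\add\NN>\aleph_1$.
\end{thm}
\begin{proof}
Sets of size less than $\add\NN$ are null-additive. Conversely, let $X$ be
uncountable and null-additive. Given $F\subs\Pset$ of size $\aleph_1$, take $d$ from
Lemma~\ref{decode} and put $I_j=[d(j),d(j+1))$. By Shelah's characterization of
null-additive sets \cite[Theorem 2.7.18]{BJ}, there are sets $K_j\subs2^{I_j}$ with
$\abs{K_j}\leq2^j$ such that $\forall x\in X\ \fmany j\ x\rest I_j\in K_j$.

Let $j(n)$ be the largest $j$ with $d(j)\leq n$, and put
$$
  W_n=\{t\in2^{d(n)}:t\rest I_j\in K_j\text{ whenever }j(n)\leq j<n\}.
$$
Then $\abs{W_n}\leq2^{n+n^2}$. Since $j(n)\to\infty$, we have
$\forall x\in X\ \fmany n\ x\rest d(n)\in W_n$. Lemmas~\ref{decode}
and~\ref{slalom}(ii) give $\add\NN>\aleph_1$.
\end{proof}

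\subsection*{Strongly meager sets}
A set $X\subs\Cset$ is \emph{strongly meager} if $X+A\neq\Cset$ for every null set
$A$. The \emph{dual Borel Conjecture} says that all such sets are countable.
Carlson~\cite{Car} proved it in the Cohen model. The next proof uses, as his does,
a covering lemma of Lorentz~\cite{Lor}.

\begin{thm}\label{dual}
Assume \PH{} and $\non\MM=\aleph_1<\cov\MM$. Then the dual Borel Conjecture holds.
\end{thm}
\begin{proof}
For every infinite $K\subs\Cset$ there are clopen sets $U$ of arbitrarily small
measure with $K+U=\Cset$. Indeed, suppose that $K$ has $m$ restrictions to length
$l$. Select each string of length $l$ independently with probability $p$, and then
add one string for each string that is still not a sum of a selected string and a
restriction. The expected measure of the resulting clopen set is at most
$p+(1-p)^m$.

Let $X\subs\Cset$ be uncountable and let $Y$ be a nonmeager set of size
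$\aleph_1$. Take $\EE$ from \PH. For $e\in\EE$ and a nonempty clopen $C\subs\Cset$,
choose clopen sets $U_n^{e,C}$ of measure at most $2^{-n}$ with
$e[C]+U^{e,C}_n=\Cset$. By Lemma~\ref{slalom}(i), there is a sequence of clopen sets
$U_n$ of measure at most $2^{-n}$ that agrees infinitely often with each of these
$\aleph_1$ sequences. Let $A=\bigcap_j\bigcup_{n\geq j}U_n$. This is a null set.

For all $z\in\Cset$ and $e\in\EE$, the set $e^{-1}[A+z]$ is a dense $G_\delta$, so it
meets $Y$. Thus the complement of $A+z$ contains no $e[Y]$, and therefore it does
not contain $X$. This means that $X+A=\Cset$.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection*{Large cardinals}
We used LC to obtain perfect subsets of the sets in Corollary~\ref{forced}. For
Laver and Mathias forcing the conclusion of Theorem~\ref{thm1} holds without it. We
do not know how far this extends.

\begin{question}
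Does Theorem~\ref{thm1} hold without large cardinals for iterations of Suslin proper
forcings?
\end{question}

\subsection*{The dual conjecture}
Theorem~\ref{dual} gives only a sufficient condition.

\begin{question}
In the models of Theorem~\ref{thm1}, is the dual Borel Conjecture equivalent to a
Boolean combination of inequalities between Borel cardinal invariants?
\end{question}

\end{document}
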